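\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Concave and inverse-concave flows]{On the second boundary value problem for concave and inverse-concave flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow $u_t=F(D^2u)$ with prescribed gradient image between two uniformly convex domains. We prove long time existence and exponential convergence up to the boundary for every elliptic $F$ such that $F(A)$ and $-F(A^{-1})$ are concave. No orthogonal invariance and no growth condition on $F$ or its derivatives is needed, and neither concavity assumption can be omitted. The upper and lower bounds for the Hessian are independent of $F$. As a result, the stationary problem is solvable in $C^{1,1}$ for degenerate operators as well.
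\end{abstract}

\maketitle

\section{Introduction}

This paper deals with convex solutions of the equation
\begin{equation}\label{flow}
u_t=F(D^2u)\quad\text{in }\Omega\times(0,T),
\end{equation}
under the second boundary condition and the initial condition
\begin{equation}\label{bc}
Du(\cdot,t)(\Omega)=\tO\quad(t>0),\qquad u(\cdot,0)=u_0 .
\end{equation}
Unless otherwise stated, $\Omega,\tO\subset\mathbb R^n$, $n\ge2$, are smooth, bounded and uniformly convex domains. The function $F$ is defined on the cone $\Gamma_+$ of positive definite symmetric matrices. We fix $\alpha_0\in(0,1)$ and consider two hypotheses:
\begin{gather}
F\in C^{2+\alpha_0}_{\rm loc}(\Gamma_+)\quad\text{and}\quad [F^{ij}]:=[\partial F/\partial a_{ij}]>0,\label{H1}\\
F(A)\ \text{ and }\ F^*(A):=-F(A^{-1})\ \text{ are concave on }\Gamma_+.\label{H2}
\end{gather}
The concavity of $F^*$, or inverse concavity, is the usual condition for preserving convexity; see Alvarez--Lasry--Lions \cite{ALL} and Andrews \cite{A}. Translating solutions $u(x)+ct$ of the flow correspond to solutions of
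\begin{equation}\label{ell}
F(D^2u)=c\quad\text{in }\Omega,\qquad Du(\Omega)=\tO .
\end{equation}

The problem comes from optimal transport and from special Lagrangian geometry. For the Monge--Amp\`ere operator, \eqref{ell} was solved by Delano\"e \cite{D} when $n=2$, and by Caffarelli \cite{C} and Urbas \cite{U1} in all dimensions. Urbas \cite{U2} and von Nessi \cite{vN} treated classes of Hessian equations, and Schn\"urer--Smoczyk \cite{SS} and Schn\"urer \cite{S} studied related flows. These works concern symmetric functions of eigenvalues subject to additional structure conditions. Brendle and Warren \cite{BW} solved \eqref{ell} for $F=\sum\arctan\lambda_i$, where $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $D^2u$, and Huang \cite{H} gave a parabolic proof.

Our starting point is the theorem of Huang and Ye \cite[Theorem 1.1]{HY}. Besides \eqref{H1} and \eqref{H2}, they assume the following.
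\begin{itemize}
\item[(a)] $F$ is a symmetric function of $\lambda_1,\dots,\lambda_n$.
\item[(b)] On each set $\{\lambda_1\le\mu_1,\ \lambda_n\ge\mu_2\}$, both $\sum \partial F/\partial\lambda_i$ and $\sum\lambda_i^2\,\partial F/\partial\lambda_i$ lie between two positive constants.
\item[(c)] $f_1(\lambda_1)\le F\le f_2(\lambda_n)$ for suitable increasing functions $f_1,f_2$.
\end{itemize}
They prove long time existence and convergence, without a rate, in $C^{1+\zeta}(\bO)\cap C^{4+\alpha}_{\rm loc}(\Omega)$. Chen, Huang and Ye \cite{CHY} applied this theorem to Warren's special Lagrangian equations \cite{W}. Wang, Huang and Bao \cite{WHB1,WHB2} added a concave term $f(x)$ with small gradient, for bounded $F$ satisfying (a) and (b). More recently, Huang, Qu, Wang and Wo \cite{HQWW} treated the $\sigma_k$ curvature flow by a method that rests on orthogonal invariance.

Condition (b) is restrictive. It fails for $\log\det$ and for $\sigma_k^{1/k}$, where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. We show that (a), (b) and (c) can all be removed, and that the second derivative estimates do not depend on the operator. By a \emph{convex solution} we mean a solution with $D^2u>0$ on $\bO$ at each time, which on compact time intervals is of class $C^{2+\alpha,1+\alpha/2}$ up to the boundary for some $\alpha>0$.

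\begin{theorem}\label{main}
Let $F$ satisfy \eqref{H1} and \eqref{H2}. Let $u_0\in C^{2+\alpha_0}(\bO)$ satisfy $Du_0(\Omega)=\tO$ and $\mu^{-1}I\le D^2u_0\le\mu I$ for some $\mu\geq1$.
\begin{itemize}
\item[(i)] Problem \eqref{flow}--\eqref{bc} has a unique convex solution for all $t\ge0$, and
\begin{equation}\label{pinch}
C_0^{-1}I\le D^2u\le C_0I\quad\text{on }\bO\times[0,\infty).
\end{equation}
The constant $C_0$ depends only on $\Omega$, $\tO$ and $\mu$. In particular it is independent of $F$.
\item[(ii)] There is a solution $(u^\infty,c_\infty)$ of \eqref{ell}, with $u^\infty\in C^{4+\alpha_0}(\bO)$, such that for each $\alpha\in(0,\alpha_0)$ and some $C',\gamma>0$,
\[
\|u(\cdot,t)-u^\infty-c_\infty t\|_{C^{4+\alpha}(\bO)}\le C'e^{-\gamma t}\qquad(t\ge1).
\]
If $F$ is smooth, then $u^\infty\in C^\infty(\bO)$ and the convergence is exponential in every $C^k(\bO)$.
\item[(iii)] If $v\in C^2(\bO)$ has $D^2v>0$ on $\bO$ and $(v,c)$ solves \eqref{ell}, then $c=c_\infty$ and $v-u^\infty$ is constant.
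\end{itemize}
\end{theorem}

The proof allows lower order terms. Consider
\begin{equation}\label{gflow}
u_t=F(D^2u)-f(x)+g(Du),
\end{equation}
and put
\[
\delta=\min\{F(2\mu I)-F(\mu I),\ F^*(2\mu I)-F^*(\mu I)\}>0 .
\]

\begin{theorem}\label{lower}
There is $\varepsilon_0>0$, depending only on $\Omega$ and $\tO$, with the following property. Let $F$, $u_0$ be as in Theorem \ref{main}. Let $f$ and $g$ be concave $C^{2+\alpha_0}$ functions on the closures of $\Omega$ and $\tO$, with
\begin{equation}\label{small}
G:=\sup|Df|+\sup|Dg|\le\varepsilon_0\delta/\mu .
\end{equation}
Then {\rm(i)--(iii)} hold for \eqref{gflow}, \eqref{bc} and the stationary equation $F(D^2u)-f+g(Du)=c$. Here $C_0$ depends only on $\Omega$, $\tO$, $\mu$ and an upper bound $N$ for $\delta^{-1}(\sup|D^2f|+\sup|D^2g|)$. In the last assertion of {\rm(ii)}, $f$ and $g$ are also assumed smooth.
\end{theorem}

Apart from the value of the smallness threshold, the flow theorem of \cite{WHB2} is the case where $g=0$ and $F$ is bounded and satisfies (a) and (b). Some smallness is necessary for bounded $F$ \cite[Remark 2.5]{WHB1}. We do not recover the results with large lower order terms that \cite{U2,SS,S} prove for their classes of operators.

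Since $C_0$ is independent of $F$, hypothesis \eqref{H1} can be dropped in the stationary problem.

\begin{theorem}\label{degenerate}
There is a constant $C_*$, depending only on $\Omega$ and $\tO$, with the following property. For every function $F:\Gamma_+\to\mathbb R$ satisfying \eqref{H2}, there are $c\in\mathbb R$ and $u\in C^{1,1}(\bO)$ such that $Du(\Omega)=\tO$ and
\[
F(D^2u)=c,\qquad C_*^{-1}I\le D^2u\le C_*I\qquad\text{a.e. in }\Omega .
\]
If $F$ also satisfies \eqref{H1}, one can take $u=u^\infty$.
\end{theorem}

The remaining hypotheses are needed, in the following sense.

\begin{proposition}\label{sharp}
{\rm(i)} If either of the two concavity assumptions in \eqref{H2} is deleted, then \eqref{flow}--\eqref{bc} may have no global convex solution, even when $\Omega$ and $\tO$ are balls.

{\rm(ii)} Let $\tO$ be uniformly convex and let $\Omega$ be merely convex, both smooth and bounded. If the conclusion of Theorem \ref{degenerate} holds, with one constant $C_*$, for all operators $F(A)=\tr(BA)$ with $B\in\Gamma_+$, then $\Omega$ is uniformly convex.
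\end{proposition}

\begin{remark}
Part (ii) concerns estimates that are uniform in $F$. For the Monge--Amp\`ere equation alone, Chen, Liu and Wang \cite{CLW} removed the uniform convexity of the domains. Exponential convergence for the parabolic optimal transport equation is due to Abedin and Kitagawa \cite{AK}.
\end{remark}

The general plan of the estimates is that of Urbas \cite{U1,U2}, in the parabolic form of \cite{SS,HY}. From these papers we take the use of the Legendre transform, the test function for obliqueness, and the splitting of a direction into tangential and oblique parts. The difficulty is that the linearized operator produces two quantities, $\cT=\sum F^{ii}$ and $\cT^*=F^{ij}u_{ik}u_{jk}$, while a barrier depending only on $x$ controls only $\cT$. Condition (b) serves to compare them.

Two new steps avoid this comparison. Let $S$ bound the double tangential derivatives on the boundary. First, using the solution itself as a barrier, we bound the double oblique derivative by $CS$, and $\cT^*$ does not appear (Lemma \ref{normal}). Second, we arrange the tangential estimate so that $\cT^*$ enters only with the weight $S^{-1/2}$ (Lemma \ref{tangential}). Together these give $S^2\le CS^{3/2}$.

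Section 2 contains the short time existence and Section 3 the a priori estimates. Theorems \ref{main} and \ref{lower} are proved in Section 4, and Theorem \ref{degenerate} and Proposition \ref{sharp} in Section 5. Section 6 gives applications.

\section{Short time existence of the flow}

Repeated indices are summed, and subscripts denote derivatives. For vectors $\xi,\eta$ we write $u_{\xi\eta}=u_{ij}\xi_i\eta_j$, and similarly for other orders. We work with \eqref{gflow} throughout, since Theorem \ref{main} is the case $f=g=0$, $N=0$ of Theorem \ref{lower}. We extend $g$ to a $C^{2+\alpha_0}$ function on $\mathbb R^n$.

As in \cite{U1,BW}, fix smooth defining functions $\rho$ of $\Omega$ and $h$ of $\tO$. Each is positive in its domain, negative outside the closure, and has gradient of length one on the boundary. For some $\theta>0$,
\[
D^2\rho\le-\theta I\ \text{ in }\Omega,\qquad D^2h\le-\theta I\ \text{ in }\tO .
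\]
Given a function $u$, set
\[
\nu=D\rho(x),\qquad\beta=Dh(Du),\qquad\chi=\langle\beta,\nu\rangle .
\]
On $\partial\Omega$, $\nu$ is the inner unit normal. The next two lemmas are standard; compare \cite{U1}.

\begin{lemma}\label{bdry}
Let $u\in C^2(\bO)$ and $\Lambda^{-1}I\le D^2u\le\Lambda I$. Then $Du(\Omega)=\tO$ if and only if $h(Du)=0$ on $\partial\Omega$. In that case there is a function $a$ on $\partial\Omega$ such that
\begin{equation}\label{a}
D[h(Du)]=D^2u\,\beta=a\nu,\qquad u_{\beta\beta}=a\chi,\qquad u_{\beta\tau}=0\ \text{ for }\tau\perp\nu .
\end{equation}
Moreover $0<a\le\Lambda$ and $\chi\ge\Lambda^{-2}$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
The map $Du$ is injective on $\bO$, and $Du(\Omega)$ is a bounded open set with boundary $Du(\partial\Omega)$. This gives the forward implication. If $Du(\partial\Omega)\subset\partial\tO$, then $Du(\partial\Omega)$ is open and closed in the connected manifold $\partial\tO$. So it equals $\partial\tO$, and $Du(\Omega)=\tO$.

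Now $h(Du)$ is positive in $\Omega$ and zero on $\partial\Omega$, which gives \eqref{a} with $a\ge0$. Finally, $a=|D^2u\,\beta|\in(0,\Lambda]$ and $a\chi\ge\Lambda^{-1}$.
\end{proof}

\begin{lemma}\label{touch}
Let $v,w\in C^2(\bO)$ have positive definite Hessians on $\bO$ and gradient image $\tO$. At any maximum point of $v-w$ in $\bO$ we have $Dv=Dw$ and $D^2v\le D^2w$.
\end{lemma}

\begin{proof}
Only a boundary point needs an argument. There $Dv-Dw=-s\nu$ with $s\ge0$. By the convexity of $\tO$,
\[
0\le\langle Dh(Dw),Dv-Dw\rangle=-s\langle Dh(Dw),\nu\rangle,
\]
so $s=0$ by Lemma \ref{bdry}. Hence $(v-w)_{\xi\xi}\le0$ for all inward directions $\xi$. By continuity and evenness in $\xi$, this holds for all $\xi$.
\end{proof}

We use the following linear theory; see \cite[Chapter IV, Theorems 5.3 and 10.1]{LSU}.

\begin{lemma}\label{schauder}
Let $0<\alpha<1$ and $0<T\le1$. Consider
\[
v_t-a^{ij}v_{ij}-b^iv_i=\phi\ \text{ in }\Omega\times(0,T),\qquad \zeta^iv_i=\psi\ \text{ on }\partial\Omega\times(0,T),
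\]
where $a^{ij},b^i,\phi\in C^{\alpha,\alpha/2}$, $\zeta,\psi\in C^{1+\alpha,(1+\alpha)/2}$, and $[a^{ij}]$ and $\langle\zeta,\nu\rangle$ have positive lower bounds. If $\psi(\cdot,0)=0$, there is a unique solution with $v(\cdot,0)=0$, and
\[
\|v\|_{C^{2+\alpha,1+\alpha/2}}\le C\big(\|\phi\|_{C^{\alpha,\alpha/2}}+\|\psi\|_{C^{1+\alpha,(1+\alpha)/2}}\big)
\]
with $C$ independent of $T$. For arbitrary initial values the estimate holds on $\bO\times[s,T]$, $s>0$, with $\sup|v|$ added on the right and $C$ depending also on $s$.
\end{lemma}

\begin{proposition}\label{short}
Assume \eqref{H1}, let $u_0$ be as in Theorem \ref{main}, and let $f,g\in C^{2+\alpha_0}$. Then \eqref{gflow}, \eqref{bc} has a convex solution on some interval $[0,T]$. Convex solutions are unique, and they belong to $C^{4+\alpha_0,2+\alpha_0/2}(\bO\times[s,T])$ for every $s>0$.
\end{proposition}

\begin{proof}
Write $u=u_0+v$. The equation and the condition $h(Du)=0$ become
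\begin{align*}
v_t-F^{ij}(D^2u_0)v_{ij}-g_{p_i}(Du_0)v_i&=F(D^2u_0)-f+g(Du_0)+Q_1[v],\\
h_{p_i}(Du_0)v_i&=Q_2[v],
\end{align*}
where $Q_1,Q_2$ are first order Taylor remainders. Let $\mathcal B$ be the set of $v$ with $v(\cdot,0)=0$ and $\|v\|_{C^{2+\alpha_0,1+\alpha_0/2}}\le R$. For $v\in\mathcal B$ we have $|Dv|+|D^2v|\le CRT^{\alpha_0/2}$, so $Q_1[v]$ is defined when $T$ is small.

For $v,w\in\mathcal B$, the mean value formula writes $Q_m[v]-Q_m[w]$ as a sum of products of two factors, both vanishing at $t=0$. In the H\"older space required by Lemma \ref{schauder}, one factor has norm at most $C(R)$ and the other has norm at most $C\|v-w\|$. Because both vanish initially, the product has norm at most $C(R)T^{\alpha_0/2}\|v-w\|$. Choose $R$ large and then $T$ small. Solving the linear problem then defines a contraction of $\mathcal B$. Its fixed point gives a solution with $D^2u>0$ for small $T$, and Lemma \ref{bdry} gives \eqref{bc}.

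Let $v,w$ be two convex solutions and $\varepsilon>0$. At a maximum of $v-w-\varepsilon t$ with $t>0$ we would have $(v-w)_t\ge\varepsilon$, whereas Lemma \ref{touch} and the equation give $(v-w)_t\le0$. So $v\le w$, and uniqueness follows by symmetry.

The higher regularity is the usual bootstrap. One applies Schauder estimates to difference quotients in $t$ and, after flattening the boundary, in the tangential variables. The double normal derivative is then recovered from the equation.
\end{proof}

\begin{remark}\label{time}
The fixed point argument does not use convexity. Its constants $R$ and $T$ depend only on the domains, $f$, $g$, $\|Du_0\|_{C^{1+\alpha_0}}$, a positive lower bound for $\langle Dh(Du_0),\nu\rangle$ on $\partial\Omega$, and the ellipticity and $C^2$ bounds of $F$ in a fixed neighbourhood of $D^2u_0(\bO)$.
\end{remark}

\section{Preliminary estimates}

In this section $F,f,g,u_0$ are as in Theorem \ref{lower}, and $u$ is a convex solution on $[0,T]$. Let $d$ be the sum of the diameters of $\Omega$ and $\tO$. We fix $\varepsilon_0>0$ so that
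\begin{equation}\label{eps}
2\varepsilon_0d\le1,\qquad 8\varepsilon_0\Big(\sup_\Omega|D\rho|+\sup_{\tO}|Dh|\Big)\le\theta .
\end{equation}
\emph{The positive constants $C,C_1,C_2,c_0$ in this section depend only on $\Omega$, $\tO$, $\mu$ and $N$.} Define
\[
L=F^{ij}(D^2u)\partial_{ij}+g_{p_i}(Du)\partial_i-\partial_t,\qquad \cT=\sum_iF^{ii},\qquad\cT^*=F^{ij}u_{ik}u_{jk}.
\]
Differentiate \eqref{gflow} and use the concavity of $F$ and $g$. For $t>0$ and every constant unit vector $\xi$, this gives
\begin{equation}\label{diff}
Lu_t=0,\qquad Lu_k=f_k,\qquad Lu_{\xi\xi}\ge f_{\xi\xi}\ge-N\delta .
\end{equation}

The Legendre transform $u^*(y,t)=\langle x,y\rangle-u(x,t)$, $y=Du(x,t)$, satisfies $D^2u^*=(D^2u)^{-1}$ and
\begin{equation}\label{dual}
u^*_t=F^*(D^2u^*)-g(y)+f(Du^*),\qquad Du^*(\cdot,t)(\tO)=\Omega .
\end{equation}
We have $DF^*(A^{-1})=A\,DF(A)\,A$ and $F^{**}=F$. So \eqref{dual} satisfies all our hypotheses with the same $\mu,\delta,G,N$, and the roles of $\cT$ and $\cT^*$ are exchanged.

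\begin{lemma}[$u_t$-estimates]\label{ut}
The function $\max_{\bO}u_t(\cdot,t)$ is nonincreasing and $\min_{\bO}u_t(\cdot,t)$ is nondecreasing. With $\Theta=\max_{\bO}u_t(\cdot,0)$,
\begin{equation}\label{key}
F^{ij}u_{ij}+(\Theta-u_t)+\frac\delta2\le2\mu\cT .
\end{equation}
Moreover,
\begin{equation}\label{Tlow}
\delta\le4\mu\min\{\cT,\cT^*\},\qquad G\le4\varepsilon_0\min\{\cT,\cT^*\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Lu_t=0$, and differentiating $h(Du)=0$ in $t$ gives $(u_t)_\beta=0$ on $\partial\Omega$. Since $\chi>0$ there, the first assertion follows from the strong maximum principle and the Hopf lemma.

By \eqref{small} and \eqref{eps}, $\osc f+\osc g\le Gd\le\delta/2$. Also $\Theta\le F(\mu I)-\min f+\max g$. Therefore
\[
\Theta-u_t+\frac\delta2\le F(\mu I)+\delta-F(D^2u)\le F(2\mu I)-F(D^2u)\le2\mu\cT-F^{ij}u_{ij},
\]
where the last step is the concavity of $F$. This is \eqref{key}. Its first two terms are nonnegative, so $\delta\le4\mu\cT$. The same argument for \eqref{dual} gives $\delta\le4\mu\cT^*$. The bound for $G$ now follows from \eqref{small}.
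\end{proof}

For a smooth function $H(x,p)$, \eqref{diff} gives
\begin{align*}
L[H(x,Du)]={}&F^{ij}\big(H_{x_ix_j}+2H_{x_ip_k}u_{kj}+H_{p_kp_l}u_{ki}u_{lj}\big)\\
&+\langle Dg,D_xH\rangle+\langle Df,D_pH\rangle .
\end{align*}
By \eqref{Tlow} and the Cauchy--Schwarz inequality for the form $[F^{ij}]$,
\begin{equation}\label{LH}
|L[H(x,Du)]|\le C\|H\|_{C^2}(\cT+\cT^*).
\end{equation}
The term $\cT^*$ is absent if $H$ depends only on $x$, and $\cT$ is absent if $H$ depends only on $p$. The same formula, with \eqref{eps} and \eqref{Tlow}, yields
\begin{equation}\label{Lrho}
L\rho\le-\tfrac\theta2\cT,\qquad L[h(Du)]\le-\tfrac\theta2\cT^* .
\end{equation}
All three boundary estimates come from the next lemma, which keeps $\cT$ and $\cT^*$ separate. The function $a$ is the one defined by \eqref{a}.

\begin{lemma}\label{barrier}
Let $(x_0,t_0)\in\partial\Omega\times(0,T]$ and $K_1,K_2\ge0$. Suppose that $\varphi\in C(\bO\times[0,t_0])\cap C^{2,1}(\bO\times(0,t_0])$ vanishes at $(x_0,t_0)$ and satisfies
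\[
\begin{cases}
L\varphi\le K_1\cT+K_2\cT^*&\text{in }\Omega\times(0,t_0],\\
\varphi\ge0&\text{on }\partial\Omega\times[0,t_0],\\
\varphi(x,0)\ge-K_1\dist(x,\partial\Omega)&\text{in }\Omega .
\end{cases}
\]
Then $\varphi_\beta\ge-C(K_1+K_2a)\chi$ at $(x_0,t_0)$.
\end{lemma}

\begin{proof}
Choose $C\ge2/\theta$ with $\dist(\cdot,\partial\Omega)\le C\rho$ in $\Omega$, and set
\[
\Phi=\varphi+C\big(K_1\rho+K_2h(Du)\big).
\]
Then $L\Phi\le0$ by \eqref{Lrho}, and $\Phi\ge0$ on the parabolic boundary. So $\Phi\ge0$. Since $\Phi(x_0,t_0)=0$ and $\beta$ points inward, $\Phi_\beta(x_0,t_0)\ge0$. It remains to note that $\rho_\beta=\chi$ and $[h(Du)]_\beta=a\chi$.
\end{proof}

The third hypothesis follows from the second if $\varphi(\cdot,0)$ is $K_1$-Lipschitz. This is why no third derivatives of $u_0$ will be needed.

\begin{lemma}[Strict obliqueness]\label{oblique}
We have $\chi\ge c_0$ on $\partial\Omega\times[0,T]$.
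\end{lemma}

\begin{proof}
Let the minimum $m$ of $\chi$ on $\partial\Omega\times[0,T]$ be attained at $(x_0,t_0)$. If $t_0=0$, then $m\ge\mu^{-2}$ by Lemma \ref{bdry}. Otherwise take
\[
\varphi=\langle D\rho(x),Dh(Du)\rangle-m .
\]
By \eqref{LH} and $0<D^2u_0\le\mu I$, Lemma \ref{barrier} applies with $K_1=K_2=C$. Thus $\varphi_\beta\ge-C(1+a)m$ at $(x_0,t_0)$. On the other hand, \eqref{a} gives
\[
\varphi_\beta=D^2\rho(\beta,\beta)+D^2h(\nu,D^2u\,\beta)=D^2\rho(\beta,\beta)+a\,D^2h(\nu,\nu)\le-\theta(1+a).
\]
Hence $m\ge\theta/C$.
\end{proof}

From now on let
\[
S=\max\Big\{2\mu,\ \max_{\partial\Omega\times[0,T]}\ \max_{|\tau|=1,\ \tau\perp\nu}u_{\tau\tau}\Big\}.
\]

\begin{lemma}[Double oblique derivative]\label{normal}
We have $a\le CS$ on $\partial\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
At $t=0$ we have $a\le\mu$. Fix $(x_0,t_0)\in\partial\Omega\times(0,T]$ and write
\[
p_0=Du(x_0,t_0),\qquad\beta_0=Dh(p_0),\qquad q(x,t)=Du(x,t)-p_0 .
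\]
On $\bO\times[0,t_0]$ consider
\[
W(x,t)=u(x,t)+\Theta(t_0-t)-u(x_0,t_0)-\langle p_0,x-x_0\rangle .
\]
Since $u_t\le\Theta$ and $u(\cdot,t_0)$ is convex, $W(x,t)\ge W(x,t_0)\ge0$. Also $DW=q$ and $|q|\le d$. By \eqref{key} and \eqref{Tlow},
\begin{equation}\label{LW}
LW=F^{ij}u_{ij}+(\Theta-u_t)+\langle Dg,q\rangle\le C\cT .
\end{equation}

We claim that
\begin{equation}\label{claim}
|q|^2\le C\big(SW+|x-x_0|^2\big)\quad\text{on }\partial\Omega\times[0,t_0].
\end{equation}
At a point $(x,t)$ of this set write $q=q^\top+s\nu(x)$, with $q^\top$ tangent to $\partial\Omega$. Let $\gamma:\mathbb R\to\partial\Omega$ be a unit speed geodesic with $\gamma(0)=x$. The function $w(r)=W(\gamma(r),t)$ is nonnegative, and
\[
w''=u_{\gamma'\gamma'}+\langle q,\gamma''\rangle\le CS .
\]
So $0\le w(0)+w'(0)r+\frac12CSr^2$ for all $r\in\mathbb R$, which forces $w'(0)^2\le2CSw(0)$ (Glaeser's inequality). Since $\gamma'(0)$ is an arbitrary unit tangent vector,
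\begin{equation}\label{qtan}
|q^\top|^2\le CSW .
\end{equation}

To estimate $s$, note that $Du(x,t)$ and $p_0$ both lie on $\partial\tO$. The convexity of $\tO$ gives
\[
\langle\beta(x,t),q\rangle\le0\le\langle\beta_0,q\rangle .
\]
If $s\ge0$, the left inequality and Lemma \ref{oblique} give $c_0s\le|q^\top|$. If $s<0$, the right inequality gives $|s|\langle\beta_0,\nu(x)\rangle\le|q^\top|$. Here $\langle\beta_0,\nu(x)\rangle\ge c_0-C|x-x_0|$ and $|s|\le d$. So in both cases
\[
c_0|s|\le|q^\top|+C|x-x_0| .
\]
With \eqref{qtan}, this proves \eqref{claim}.

On $\partial\Omega\times[0,t_0]$, Taylor's formula gives $0=h(p_0+q)\ge\langle\beta_0,q\rangle-C|q|^2$. By \eqref{claim}, there is $C_1$ such that
\[
\varphi=C_1S\big(W+|x-x_0|^2\big)-\langle\beta_0,q\rangle
\]
is nonnegative on $\partial\Omega\times[0,t_0]$. It vanishes at $(x_0,t_0)$, and $\varphi(\cdot,0)$ is $CS$-Lipschitz. The last term is linear in $Du$, so $|L\langle\beta_0,q\rangle|=|\langle\beta_0,Df\rangle|\le C\cT$. Together with \eqref{LH} and \eqref{LW}, this gives $L\varphi\le CS\cT$.

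Lemma \ref{barrier} therefore applies with $K_1=CS$ and $K_2=0$. At $(x_0,t_0)$ we have $DW=0$, so
\[
-a\chi=-u_{\beta\beta}=\varphi_\beta\ge-CS\chi .\qedhere
\]
\end{proof}

At a boundary point, any unit vector $\xi$ can be written as $\xi=\tau+\chi^{-1}\langle\xi,\nu\rangle\beta$ with $\tau\perp\nu$. By \eqref{a},
\[
u_{\xi\xi}=u_{\tau\tau}+\frac{a}{\chi}\langle\xi,\nu\rangle^2,\qquad
|\tau|^2=1-2\langle\xi,\nu\rangle\frac{\langle\xi,\beta\rangle}{\chi}+\frac{\langle\xi,\nu\rangle^2}{\chi^2}.
\]
Since $u_{\tau\tau}\le S|\tau|^2$, Lemmas \ref{oblique} and \ref{normal} imply
\begin{equation}\label{split}
\frac{u_{\xi\xi}}S\le1-2\langle\xi,\nu\rangle\frac{\langle\xi,\beta\rangle}{\chi}+C\langle\xi,\nu\rangle^2\quad\text{on }\partial\Omega\times[0,T].
\end{equation}

\begin{lemma}[Double tangential derivative]\label{tangential}
We have $S\le C$.
\end{lemma}

\begin{proof}
We may assume $S>2\mu$. Then $S=u_{ee}(x_0,t_0)$ for some $x_0\in\partial\Omega$, some $t_0>0$ and some unit vector $e\perp\nu(x_0)$. Let $q=Du-Du(x_0,t_0)$, and set
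\[
\eta(x)=\langle e,D\rho(x)\rangle,\qquad b_0=\frac{\langle e,\beta\rangle}{\chi}(x_0,t_0).
\]
Then $|\eta|\le C|x-x_0|$ in $\bO$. By Lemma \ref{oblique}, $|b_0|\le C$ and
\[
\Big|\frac{\langle e,\beta\rangle}{\chi}-b_0\Big|\le C\big(|x-x_0|+|q|\big)\quad\text{on }\partial\Omega\times[0,t_0].
\]
On that set, \eqref{split} with $\xi=e$ therefore gives
\[
\frac{u_{ee}}S\le1-2b_0\eta+C|x-x_0|^2+C|x-x_0|\,|q| .
\]
We split the last product with unequal weights:
\[
2|x-x_0|\,|q|\le S^{1/2}|x-x_0|^2+S^{-1/2}|q|^2 .
\]
It follows that, for $C_2$ large, the function
\[
\varphi=1-2b_0\eta+C_2\big(S^{1/2}|x-x_0|^2+S^{-1/2}|q|^2\big)-\frac{u_{ee}}S
\]
is nonnegative on $\partial\Omega\times[0,t_0]$. It vanishes at $(x_0,t_0)$. At $t=0$ we have $u_{ee}\le\mu\le S/2$. So, after enlarging $C_2$,
\[
\varphi(x,0)\ge\tfrac12-C|x-x_0|+C_2|x-x_0|^2\ge0\quad\text{in }\Omega .
\]
By \eqref{diff}, \eqref{Tlow} and \eqref{LH}, we have $-Lu_{ee}\le C\cT$, $|L\eta|+|L(|x-x_0|^2)|\le C\cT$ and $L(|q|^2)\le C\cT^*$. Hence
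\[
L\varphi\le CS^{1/2}\cT+CS^{-1/2}\cT^* .
\]
Lemmas \ref{barrier} and \ref{normal} now give, at $(x_0,t_0)$,
\[
-2b_0\eta_\beta-\frac{u_{ee\beta}}S=\varphi_\beta\ge-C\big(S^{1/2}+S^{-1/2}a\big)\ge-CS^{1/2}.
\]
Thus
\begin{equation}\label{up}
u_{ee\beta}(x_0,t_0)\le CS^{3/2}.
\end{equation}

For a bound in the other direction, consider $h(Du(\cdot,t_0))-a(x_0,t_0)\rho$. This function vanishes on $\partial\Omega$, and its gradient vanishes at $x_0$. So its second derivative in the tangential direction $e$ is zero at $x_0$, that is,
\[
u_{ee\beta}+D^2h(D^2u\,e,D^2u\,e)=a\rho_{ee}\quad\text{at }(x_0,t_0).
\]
Since $|D^2u\,e|\ge S$ and $a\le CS$, we get $u_{ee\beta}(x_0,t_0)\ge\theta S^2-CS$. Comparison with \eqref{up} yields $\theta S^2\le CS^{3/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{C2}
We have $C^{-1}I\le D^2u\le CI$ on $\bO\times[0,T]$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector. By \eqref{split}, Lemmas \ref{oblique} and \ref{tangential}, and the assumption on $u_0$, we have $u_{\xi\xi}\le C$ on the parabolic boundary. By \eqref{diff}, \eqref{Tlow} and \eqref{Lrho},
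\[
L\big(u_{\xi\xi}-8\mu N\theta^{-1}\rho\big)\ge0 .
\]
The maximum principle gives $D^2u\le CI$. The same result for \eqref{dual} gives $(D^2u)^{-1}\le CI$.
\end{proof}

\section{Long time existence and convergence}

From here on, constants other than $C_0$ and $C_*$ may depend on all the data, but not on time.

We use the Evans--Krylov estimate up to an oblique boundary, \cite[Theorem 14.22]{L}, in the following form, as in \cite[Section 4]{HY}. Let $u$ solve $u_t=E(x,Du,D^2u)$ in a smooth bounded cylinder, with a smooth boundary condition $h(Du)=0$ that is uniformly oblique along $u$. Suppose that $Du$ is bounded and that $D^2u$ stays in a compact convex set of matrices. Suppose also that, near this set, $E$ is $C^2$, uniformly elliptic, and concave in $D^2u$. Then for some $\alpha>0$ and every $s>0$, the $C^{\alpha,\alpha/2}$ norms of $u_t$ and $D^2u$ on $\bO\times[s,T]$ are bounded independently of $T$.

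\begin{proof}[Proof of Theorems \ref{main} and \ref{lower}]\

\emph{Part 1: Long time existence.} Let $[0,T_{\max})$ be the maximal interval of existence of the convex solution from Proposition \ref{short}. Lemma \ref{C2} gives \eqref{pinch} on this interval, with the stated dependence of $C_0$. With Lemma \ref{oblique}, this verifies the hypotheses of the estimate just quoted. The Schauder bootstrap then gives, for each $s\in(0,T_{\max})$,
\begin{equation}\label{high}
\|Du\|_{C^{3+\alpha_0,(3+\alpha_0)/2}}+\|u_t\|_{C^{2+\alpha_0,1+\alpha_0/2}}\le C(s)\quad\text{on }\bO\times[s,T_{\max}).
\end{equation}
By Proposition \ref{short} and Remark \ref{time}, the flow can be restarted from any time $t\in[s,T_{\max})$ and remains a convex solution for a length of time independent of $t$. Hence $T_{\max}=\infty$, and (i) holds.

\emph{Part 2: Convergence.} Let $\omega(t)=\osc_{\bO}u_t(\cdot,t)$. This function is nonincreasing by Lemma \ref{ut}. We claim that there is $\kappa<1$ with
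\begin{equation}\label{decay}
\omega(t+1)\le\kappa\,\omega(t)\qquad(t\ge1).
\end{equation}
If not, there are $t_k\ge1$ with $\omega(t_k)>0$ and $\omega(t_k+1)/\omega(t_k)\to1$. The functions
\[
v_k(x,t)=\frac{u_t(x,t_k+t)-\min_{\bO}u_t(\cdot,t_k)}{\omega(t_k)},\qquad 0\le t\le1,
\]
take values in $[0,1]$. They solve the time translates of the problem $Lv=0$, $v_\beta=0$. These problems are uniformly parabolic and uniformly oblique, and their coefficients are controlled by \eqref{high}.

By Lemma \ref{schauder}, a subsequence converges in $C^{2,1}(\bO\times[\frac12,1])$ to a solution $v$ of a limiting problem of the same kind. We have $0\le v\le1$, and $v(\cdot,1)$ takes both values $0$ and $1$. Since $v$ attains its maximum at time $1$, the strong maximum principle and the Hopf lemma force $v\equiv1$. This contradiction proves \eqref{decay}.

By Lemma \ref{ut} and \eqref{decay}, the intervals $u_t(\bO,t)$ are nested and shrink exponentially to a number $c_\infty$. Integrating in time, we find that $u(\cdot,t)-c_\infty t$ converges uniformly, at an exponential rate, to a function $u^\infty$. By \eqref{high}, this family is bounded in $C^{4+\alpha_0}(\bO)$ for $t\ge1$. So $u^\infty\in C^{4+\alpha_0}(\bO)$, and interpolation gives exponential convergence in $C^{4+\alpha}(\bO)$ for $\alpha<\alpha_0$.

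The limit satisfies \eqref{pinch}, the stationary equation, and $h(Du^\infty)=0$ on $\partial\Omega$. By Lemma \ref{bdry}, $Du^\infty(\Omega)=\tO$. If $F,f,g$ are smooth, the bootstrap and the interpolation apply to every order. This proves (ii).

\emph{Part 3: Uniqueness.} Let $(v,c)$ be as in (iii). Lemma \ref{touch}, applied at a maximum and at a minimum of $v-u^\infty$, gives $c\le c_\infty$ and $c\ge c_\infty$. Hence $v-u^\infty$ solves a linear homogeneous uniformly elliptic equation with bounded coefficients and no zeroth order term. Its gradient vanishes at a maximum point, again by Lemma \ref{touch}. By the strong maximum principle and the Hopf lemma, it is constant.
\end{proof}

\section{Proof of Theorem \ref{degenerate} and Proposition \ref{sharp}}

We first show that \eqref{H2} is compatible with smoothing.

\begin{lemma}\label{approx}
Every $F$ satisfying \eqref{H2} is a locally uniform limit of smooth functions $F_k$ satisfying \eqref{H1} and \eqref{H2}.
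\end{lemma}

\begin{proof}
Being concave, $F$ is continuous. For an invertible matrix $Q$, the function $A\mapsto F(Q^TAQ)$ satisfies \eqref{H2}, because its dual is $F^*(Q^{-1}AQ^{-T})$. Let $\phi_k$ be smooth probability densities on $GL(n,\mathbb R)$ whose compact supports shrink to $I$. Then
\[
E_k(A)=\int F(Q^TAQ)\,\phi_k(Q)\,dQ
\]
satisfies \eqref{H2} and converges locally uniformly to $F$. The substitution $R=A^{1/2}Q$ shows that $E_k$ is smooth.

For symmetric $Y$, the function $s\mapsto E_k((A^{-1}+sY)^{-1})$ is convex near $s=0$. Hence
\[
D^2E_k(A)[AYA,AYA]+2DE_k(A)[AYAYA]\ge0 .
\]
The first term is nonpositive. For $Y=A^{-1}\xi\xi^TA^{-1}$ we have $AYAYA=\langle A^{-1}\xi,\xi\rangle\xi\xi^T$, so $E_k^{ij}\xi_i\xi_j\ge0$ for all $\xi$. Thus $F_k=E_k+k^{-1}\log\det$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenerate}]
By \cite{C,U1}, there is a uniformly convex $u_0\in C^\infty(\bO)$ with $\det D^2u_0$ constant and $Du_0(\Omega)=\tO$. Its constant $\mu$ depends only on the domains. Let $C_*$ be the corresponding constant $C_0$ in Theorem \ref{main}. That theorem proves the assertion when \eqref{H1} holds.

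In general, take $F_k$ from Lemma \ref{approx}, and let $(u_k,c_k)$ be the corresponding smooth solutions of \eqref{ell}, normalized by $\min u_k=0$. They satisfy $C_*^{-1}I\le D^2u_k\le C_*I$. Along a subsequence, $c_k\to c$ and $u_k\to u$ in $C^1(\bO)$, and $u\in C^{1,1}(\bO)$ obeys the same Hessian bounds. So $Du$ is a homeomorphism of $\bO$ onto the closure of $\tO$, and $Du(\Omega)=\tO$ by invariance of domain.

At almost every $x\in\Omega$, $u$ has a second order Taylor polynomial $P$, with Hessian $A\in\Gamma_+$. For small $\varepsilon>0$, the function $u-P-\frac\varepsilon2|\cdot-x|^2$ has a strict local maximum at $x$. Hence, for large $k$, there are points $x_k\to x$ with $D^2u_k(x_k)\le A+\varepsilon I$. This gives $c_k\le F_k(A+\varepsilon I)$, and so $c\le F(A+\varepsilon I)$. In the same way $c\ge F(A-\varepsilon I)$. Letting $\varepsilon\to0$ gives $F(A)=c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
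(i) The mechanism is the one behind the loss of convexity in curvature flows; compare \cite{AMZ}. Let $F(A)=-\tr e^{-3A}$. This function is smooth, concave and elliptic on all symmetric matrices. Let $\Omega=B_{1/2}$, $\tO=B_8$, and
\[
w(x)=\frac{x_1^2}{2(1+x_2)} .
\]
The function $w$ is convex, and $0\le w\le\frac14$ on $\bO$. Choose a smooth convex function $\vartheta$ with $\vartheta(s)=|s|$ for $|s|\ge\frac14$, and let $M(r,s)=\frac12(r+s+\vartheta(r-s))$. For $0<\varepsilon\le1$ set
\[
u_0^\varepsilon=M\Big(w+\frac\varepsilon2|x|^2,\ 8|x|^2-1\Big).
\]
Then $D^2u_0^\varepsilon\ge\varepsilon I$. The function $u_0^\varepsilon$ equals $w+\frac\varepsilon2|x|^2$ near $0$ and $8|x|^2-1$ near $\partial\Omega$. In particular $Du_0^\varepsilon(\Omega)=\tO$, and $\chi=1$ on $\partial\Omega$.

By Remark \ref{time}, there are solutions $u^\varepsilon$ of $u_t=F(D^2u)$, $h(Du)=0$ with these initial values, on a time interval independent of $\varepsilon$ and with uniform $C^{2+\alpha_0,1+\alpha_0/2}$ bounds. The initial values are uniformly smooth. So interior Schauder estimates bound all derivatives of $u^\varepsilon$ near $x=0$, up to $t=0$ and uniformly in $\varepsilon$.

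At the origin, $D^2w=e_1\otimes e_1$, $D^2w_2=-e_1\otimes e_1$ and $D^2w_{22}=2e_1\otimes e_1$. Therefore
\[
\partial_tu^\varepsilon_{22}(0,0)=DF[D^2w_{22}]+D^2F[D^2w_2,D^2w_2]=(6-9)e^{-3(1+\varepsilon)}\le-3e^{-6}.
\]
Hence $u^\varepsilon_{22}(0,t)\le\varepsilon-e^{-6}t$ on a time interval independent of $\varepsilon$. For small $\varepsilon$, $D^2u^\varepsilon$ thus degenerates at some first positive time. By the uniqueness in Proposition \ref{short}, a global convex solution would agree with $u^\varepsilon$ up to that time, which is impossible.

So the concavity of $F^*$ cannot be deleted. The Legendre transform of this example shows the same for the concavity of $F$.

(ii) Let $x\ne y$ be points of $\Omega$, and put $z=(x+y)/2$ and $e=(x-y)/|x-y|$. Take the solutions for $B=e\otimes e+k^{-1}I$, normalize them, and pass to a subsequential limit $u$ in $C^1(\bO)$. The map $Du$ is bi-Lipschitz with constant $C_*$. We have $h(Du)\ge0$ in $\Omega$ and $h(Du)=0$ on $\partial\Omega$, and $u_{ee}$ is constant in the sense of distributions.

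It follows that $(u_i)_{ee}=0$ for every $i$, so $Du$ is affine on the segment $[x,y]$. By the uniform concavity of $h$,
\[
C_*\sup_{\tO}|Dh|\,\dist(z,\partial\Omega)\ge h(Du(z))\ge\frac\theta8|Du(x)-Du(y)|^2\ge\frac{\theta}{8C_*^2}|x-y|^2 .
\]
The inequality between the outer terms extends to all $x,y\in\bO$. Take $x=\gamma(s)$ and $y=\gamma(-s)$ on a unit speed geodesic $\gamma$ of $\partial\Omega$. Then $\dist(z,\partial\Omega)\le\frac12|\gamma''(0)|s^2+o(s^2)$. Letting $s\to0$ gives a positive lower bound for all normal curvatures of $\partial\Omega$.
\end{proof}

\section{Applications to Hessian quotient and special Lagrangian problems}

The class defined by \eqref{H1} and \eqref{H2} is closed under positive linear combinations, under $F\mapsto F^*$, and under the substitutions $A\mapsto Q^TAQ$ with $Q$ invertible. Many operators can therefore be built from the following examples.

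\begin{corollary}
Theorems \ref{main} and \ref{lower} apply to the operators
\[
\Big(\frac{\sigma_k}{\sigma_l}\Big)^{\frac1{k-l}},\quad\log\frac{\sigma_k}{\sigma_l}\quad(0\le l<k\le n),\qquad \tr(BA)\quad(B\in\Gamma_+),\qquad\sum_i\log a_{ii}.
\]
In particular, each of the equations
\[
\frac{\sigma_k}{\sigma_l}(D^2u)=c,\qquad\tr(BD^2u)=c,\qquad u_{11}u_{22}\cdots u_{nn}=c
\]
has, for exactly one $c$, a uniformly convex solution $u\in C^\infty(\bO)$ with $Du(\Omega)=\tO$. The solution is unique up to an additive constant and satisfies $C_*^{-1}I\le D^2u\le C_*I$.
\end{corollary}

\begin{proof}
The functions $R_{k,l}=(\sigma_k/\sigma_l)^{1/(k-l)}$ are positive, elliptic and concave on $\Gamma_+$; see \cite{T}. We have $R_{k,l}(A^{-1})=1/R_{n-l,n-k}(A)$. So the duals of $R_{k,l}$ and $\log R_{k,l}$ are $-1/R_{n-l,n-k}$ and $\log R_{n-l,n-k}$, and both are concave. Next, $\tr(BA)=\sigma_1(B^{1/2}AB^{1/2})$. Finally,
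\[
1/(A^{-1})_{ii}=\min\{\langle A\xi,\xi\rangle:\xi_i=1\}
\]
is positive and concave in $A$, so the dual of $\sum\log a_{ii}$ is concave. The statements about the stationary equations follow from Theorems \ref{main} and \ref{degenerate}.
\end{proof}

For $\tau\in[0,\frac\pi2]$, equip $\mathbb R^n\times\mathbb R^n$ with the metric
\[
g_\tau=\sin\tau\sum_i(dx_i^2+dy_i^2)+2\cos\tau\sum_idx_i\,dy_i .
\]
Up to normalization, Warren's special Lagrangian equation \cite{W} for the graph of $Du$ is
\begin{equation}\label{SL}
\sum_i\phi_\tau(\lambda_i)=c,\qquad\phi_\tau'(s)=\frac1{(1+s^2)\sin\tau+2s\cos\tau}.
\end{equation}
The case $\tau=0$ is the Monge--Amp\`ere equation, and $\tau=\frac\pi2$ is the equation of Brendle and Warren. For each $\tau$, the second boundary value problem is known to be solvable \cite{C,U1,BW,HY,CHY}. Our results give a common proof, a bound uniform in $\tau$, and a rate of convergence.

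\begin{corollary}
For every $\tau\in[0,\frac\pi2]$, the special Lagrangian diffeomorphism $Du_\tau:\Omega\to\tO$ determined by \eqref{SL} is bi-Lipschitz with the constant $C_*$ of Theorem \ref{degenerate}. For any $u_0$ as in Theorem \ref{main}, the gradient of the corresponding flow converges to $Du_\tau$ exponentially in every $C^k(\bO)$.
\end{corollary}

\begin{proof}
On $(0,\infty)$ the function $\phi_\tau'$ is positive and decreasing. So $F(A)=\tr\phi_\tau(A)$ is smooth, elliptic and concave. The functions $-\phi_\tau(1/s)$ and $\phi_\tau(s)$ have the same derivative, so $F^*-F$ is constant and \eqref{H2} holds. Now apply Theorems \ref{main} and \ref{degenerate}.
\end{proof}

\end{document}
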